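\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ttheta}{{\boldsymbol\vartheta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The lifted H\"older spectrum of Weierstrass-type functions]{A short proof of the lifted H\"older spectrum formula for randomised Weierstrass-type functions}
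\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Weierstrass-type function
\[
W_\ttheta(x)=\sum_{n=0}^\infty\lambda(x)\lambda(\tau x)\cdots\lambda(\tau^{n-1}x)\,g(\tau^nx+\vartheta_n)
\]
over a cookie cutter $\tau$, with independent uniform phases $\vartheta_n$. A formula of Otani gives, almost surely and for all $\alpha$ at once, the Hausdorff dimension of the part of the graph where the local H\"older exponent equals $\alpha$. We give a short proof in which a single phase is varied and Markov's inequality replaces the density and energy estimates. It applies to every non-constant $g\in C^2$ and needs neither the critical point hypothesis nor expansivity. The same lemmas yield the H\"older spectrum and the dimensions of the graph, for which we correct the earlier statements.
\end{abstract}

\maketitle

\section{Introduction}

We represent the circle $\T=\R/\Z$ by $[0,1)$ and denote its metric by $d$. Fix disjoint open intervals $I_0,\dots,I_{\ell-1}\subset(0,1)$, where $\ell\ge2$, and a cookie cutter $\tau:\T\to\T$. This means that $\tau$ vanishes outside these intervals and sends each of them onto $(0,1)$ by a diffeomorphism with H\"older continuous derivative. Given Lipschitz\footnote{In \cite{Ot}, $\lambda$ and $g$ are continuous and piecewise $C^1$ with H\"older derivative. This is used there between the intervals $I_i$ as well (see Lemma 1 and Section 7), so both functions are Lipschitz. All references to \cite{Ot} are to the arXiv text.} functions $\lambda:\T\to(0,1)$ and $g:\T\to\R$ and phases $\ttheta\in\T^{\N_0}$, put
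\[
W_\ttheta(x):=\sum_{n=0}^\infty\lambda^n(x)\,g(\tau^nx+\vartheta_n),\qquad \lambda^n(x):=\lambda(x)\lambda(\tau x)\cdots\lambda(\tau^{n-1}x).
\]
These functions are continuous on $\T$ and uniformly bounded. Our standing assumption is
\begin{equation}\label{eq:ph}
\Delta:=\min_i\inf_{I_i}\lambda|\tau'|>1 .
\end{equation}
The repeller is $\J:=\bigcap_n\overline{\tau^{-n}(0,1)}$. We abbreviate $W:=W_{\mathbf 0}$ and call $W$ \emph{non-degenerate} if it is not Lipschitz. The graph of $W_\ttheta$ over a set $E$ is denoted by $\graph_\ttheta(E)$.

Two questions are treated here. The first is the dimension of the graph. When $\J=\T$ and $\tau'>0$, its box dimension is due to Bedford \cite{Be}. Its Hausdorff dimension for random phases was found by Hunt \cite{Hu} in the linear case and by Moss and Walkden \cite{MW} for expanding circle maps. For the much harder problem without randomness, see \cite{Sh,RS,LPTX,Li}.

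The second question concerns the local H\"older exponent and its level sets,
\[
\hol_\ttheta(x):=\sup\Big\{\beta\in(0,1):\sup_{y\ne x}\frac{|W_\ttheta(x)-W_\ttheta(y)|}{d(x,y)^\beta}<\infty\Big\},\qquad
E_{\ttheta,\alpha}:=\{x\in\J:\hol_\ttheta(x)=\alpha\}.
\]
Otani \cite{Ot} determined $\dim_HE_{\mathbf 0,\alpha}$ and, for random phases, the lifted spectrum $\alpha\mapsto\dim_H\graph_\ttheta(E_{\ttheta,\alpha})$. The latter is the main theorem of \cite{Ot}, and it is Theorem \ref{thm:main} below. Jin \cite{Ji1,Ji2} had earlier obtained formulas of the same shape for random cascades and random wavelet series.

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{Ot}. It imports from \cite{MW} a bound on the density of $W_\ttheta(x)-W_\ttheta(y)$, which is where a hypothesis on the critical points of $g$ and the expansivity of $\tau$ enter. It then uses two separate energy estimates, an analysis of iterated curves, and the multifractal theory of Birkhoff quotients. None of these is needed below. Our proof rests on three observations.
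\begin{itemize}[leftmargin=2em]
\item The increment $W_\ttheta(x)-W_\ttheta(y)$ is monotone in $\vartheta_j$ while $\tau^jx+\vartheta_j$ lies in a certain fixed arc. Markov's inequality turns this into one estimate, which gives both terms of the formula.
\item The estimate fails with exponentially small probability. It therefore passes from countably many Gibbs measures to all of them, and so to all $\alpha$ simultaneously.
\item Every oscillation bound follows from one inequality, namely \eqref{eq:increment}.
\end{itemize}
The device of varying one phase on an arc where $g''\neq0$, and of looking for such a phase in a block of indices, appears in Liu \cite[Theorem 4.1]{Li} for constant $\lambda$, linear dynamics and Lebesgue measure. Here it is adapted to variable $\lambda$ and to all Gibbs measures at once. The idea behind \eqref{eq:increment} goes back to Bedford \cite{Be}. The coverings in Section \ref{sec:holder} are classical; compare \cite{Ja}, \cite[Chapter 10]{Ka} and \cite[Theorem 1]{Ji1}. The only results we quote are Birkhoff's theorem and the textbook facts listed in Section \ref{sec:prelim}.

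\section{Main results}

Let $P$ be the topological pressure on $\J$, and define $s_1$ and $s_2$ by
\[
P\big((1-s_1)\log|\tau'|+\log\lambda\big)=0,\qquad P(s_2\log\lambda)=0 .
\]

\begin{theorem}\label{thm:det}
For every $\ttheta$ we have $\overline{\dim}_B\,\graph_\ttheta(\J)\le\min\{s_1,s_2\}$, and $\dim_H\graph_\ttheta(\T\setminus\J)=1$ if $\J\ne\T$. If $W$ is non-degenerate, then $\dim_B\graph_{\mathbf 0}(\T)=\max\{1,s_1\}$.
\end{theorem}

In the randomised case we assume
\begin{equation}\tag{R}\label{R}
\text{the $\vartheta_n$ are independent and uniform on $\T$, and $g\in C^2(\T)$ is not constant.}
\end{equation}
The critical point hypothesis of \cite{MW,Ot} asks that $g\in C^\infty(\T)$ and that the functions $g(a+\cdot)-cg$ have critical points of bounded order. It implies our condition on $g$.

\begin{theorem}\label{thm:rand}
Under \eqref{R}, almost surely
\[
\dim_H\graph_\ttheta(\J)=\dim_B\graph_\ttheta(\J)=\min\{s_1,s_2\},\qquad
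\dim_H\graph_\ttheta(\T)=\dim_B\graph_\ttheta(\T)=\max\{1,s_1\}.
\]
\end{theorem}

For the spectra, define $A_q$, $q\in\R$, by $P(-A_q\log|\tau'|+q\log\lambda)=0$, and set
\[
\alpha(q):=-A_q',\qquad \A:=\big(\inf_q\alpha(q),\,\sup_q\alpha(q)\big),\qquad \D(\alpha):=\inf_{q\in\R}\,(A_q+q\alpha).
\]
If $\A$ is empty, $\alpha(q)$ is a constant $\alpha_c$. For an invariant measure $\nu$ we denote the entropy by $h$ and put
\[
\chi:=\int\log|\tau'|\,d\nu,\qquad \gamma:=-\int\log\lambda\,d\nu .
\]

\begin{theorem}\label{thm:spec}
The following holds for $\ttheta=\mathbf 0$ if $W$ is non-degenerate, and for almost every $\ttheta$ if $g$ is not constant. If $\A=\emptyset$, then $E_{\ttheta,\alpha_c}=\J$. Otherwise, for every $\alpha\in\A$ there is a Gibbs measure $\nu$ with $\nu(E_{\ttheta,\alpha})=1$ and $\gamma/\chi=\alpha$, and
\[
\dim_HE_{\ttheta,\alpha}=\dim_H\nu=h/\chi=\D(\alpha).
\]
\end{theorem}

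\begin{theorem}[Main theorem]\label{thm:main}
Under \eqref{R}, almost surely, for all $\alpha\in\A$,
\[
\dim_H\graph_\ttheta(E_{\ttheta,\alpha})=\min\Big\{\D(\alpha)+1-\alpha,\ \frac{\D(\alpha)}{\alpha}\Big\}.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm:spec} and \ref{thm:main} contain Theorems 3 and 4 of \cite{Ot}, where the supremum in the definition of $\D$ should read as an infimum. Theorems \ref{thm:det} and \ref{thm:rand} contain Theorems 1 and 2 of \cite{Ot} when $\J=\T$, and Theorem \ref{thm:rand} contains its counterpart whenever $s_1\ge1$. In general those two statements need the corrections made here.

Indeed, let $\tau$ be the middle-third map and $\lambda\in(1/3,1)$ a constant, so that $s_1=\log(6\lambda)/\log3$. Take a smooth $g\not\equiv0$ supported in $(1/3,2/3)$. Then $W=\lambda^ng\circ\tau^n$ on $\tau^{-n}(1/3,2/3)$, so $W$ is non-degenerate. But $W=0$ on $\J$, so $\graph_{\mathbf 0}(\J)$ has box dimension $\log2/\log3$, which is less than the value $s_1$ asserted in \cite{Ot}. If $\lambda>1/2$, the set $\graph_{\mathbf 0}(\T\setminus\J)$, being dense in the whole graph, has box dimension $s_1$ rather than $1$. If $\lambda<1/2$, then $s_2<s_1<1$, and for no $g$ and $\ttheta$ does $\graph_\ttheta(\T)$ or $\graph_\ttheta(\J)$ have box dimension $s_1$.
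\end{remark}

\section{Preliminaries}\label{sec:prelim}

The constants implied by $\lesssim$ and $\asymp$ depend only on $\tau,\lambda,g$ and the measures involved. Put $\Lambda:=\max\lambda<1$. For a word $w=w_1\cdots w_n$ over $\{0,\dots,\ell-1\}$ of length $|w|=n$, we use the following notation.
\begin{itemize}[leftmargin=2em]
\item $I_w:=\{x:\tau^{k-1}x\in I_{w_k}\text{ for }1\le k\le n\}$ is the \emph{cylinder} of $w$, with $I_\emptyset:=(0,1)$. It is an open interval, mapped diffeomorphically onto $(0,1)$ by $\tau^n$.
\item $\lambda_w:=\sup_{I_w}\lambda^n$, and $w|_j:=w_1\cdots w_j$.
\item The \emph{children} of $I_w$ are the $I_{wi}$. Its \emph{gaps} are the components of $I_w\setminus\bigcup_i\overline{I_{wi}}$.
\item If $x\in I_w$, then $[x]_n:=w$, $I_n(x):=I_w$ and $b_n(x):=d(x,\partial I_w)$.
\end{itemize}
For $x,y\in I_w$ and $j\le n$, \eqref{eq:ph} gives $|\tau^jx-\tau^jy|\le\Lambda^{n-j}|\tau^nx-\tau^ny|$. Summing the increments of $\log|\tau'|$ and $\log\lambda$ along the two orbits, we get the usual distortion bounds
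\begin{equation}\label{eq:dist}
|(\tau^n)'(x)|\asymp|I_w|^{-1},\qquad \Big|\frac{\lambda^n(y)}{\lambda^n(x)}-1\Big|\le K\,|\tau^nx-\tau^ny|
\end{equation}
with a constant $K$. Hence $\lambda^n\asymp\lambda_w\asymp\lambda_{wi}$ on $I_w$, and the children and gaps of $I_w$ have length $\asymp|I_w|$. By \eqref{eq:ph} and the mean value theorem,
\begin{equation}\label{eq:sizes}
\Delta^n|I_w|\le\lambda_w\le\Lambda^n .
\end{equation}
For $0<r<1$, let $\UU_r$ be the set of shortest words $w$ with $|I_w|<r$, that is, those having no proper prefix with this property. Their cylinders have length $\asymp r$, and their closures cover $\J$. These cylinders, together with the gaps of all $I_w$ with $|I_w|\ge r$, will be called the \emph{$r$-pieces}. The $r$-pieces are disjoint intervals of length $\gtrsim r$ whose closures cover $\T$.

\subsection*{Gibbs measures}
Up to countable sets, $\J$ is the full shift on $\ell$ symbols, on which $\log|\tau'|$ and $\log\lambda$ are H\"older continuous. We use the following facts from \cite[Chapter 1]{Bo} and \cite[Chapter 5]{Ru}. Each H\"older function $\phi$ on the shift has a unique \emph{Gibbs measure}, an invariant probability $\nu$ with
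\[
\nu(I_n(x))\asymp\exp\Big(\sum_{k<n}\phi(\tau^kx)-nP(\phi)\Big).
\]
It is ergodic, has no atoms, and satisfies $h+\int\phi\,d\nu=P(\phi)$. The pressure is convex and $1$-Lipschitz for the supremum norm. It is analytic on finite-dimensional spaces of H\"older functions, and its derivative at $\phi$ in the direction $\psi$ is $\int\psi\,d\nu$. Note that $-\log\Lambda\le\gamma<\chi$ by \eqref{eq:ph}.

Let $\nu_q$ be the Gibbs measure of $-A_q\log|\tau'|+q\log\lambda$. By the facts above and implicit differentiation, $q\mapsto A_q$ is smooth and convex, and $\nu_q$ satisfies
\begin{equation}\label{eq:nuq}
\nu_q(I_w)\asymp|I_w|^{A_q}\lambda_w^q,\qquad \frac\gamma\chi=\alpha(q),\qquad \frac h\chi=A_q+q\alpha(q)=\D(\alpha(q)).
\end{equation}
We have $A_1=s_1-1$ and $A_{s_2}=0$. Since $-1<A_q'<0$, it follows that
\begin{equation}\label{eq:cases}
\text{either}\quad 1\le s_1\le s_2\quad\text{or}\quad s_2<s_1<1 .
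\end{equation}

\begin{lemma}\label{lem:typ}
Let $\nu$ be a Gibbs measure. Then $\nu$-almost every $x$ is \emph{typical}, in the sense that
\[
|I_k(x)|=e^{-k\chi+o(k)},\quad \lambda^k(x)=e^{-k\gamma+o(k)},\quad \nu(I_k(x))=e^{-kh+o(k)},\quad b_k(x)=e^{-k\chi+o(k)} .
\]
\end{lemma}

\begin{proof}
The first three relations follow from Birkhoff's theorem. For the last, fix a cylinder $I_u$ with $\overline{I_u}\subset(0,1)$; one exists with $|u|=2$. The orbit of almost every $x$ visits $I_u$ with a positive limiting frequency, so the first visit $k'\ge k$ satisfies $k'=k+o(k)$. By \eqref{eq:dist}, $|I_k(x)|\ge b_k(x)\ge b_{k'}(x)\gtrsim|I_{k'}(x)|$.
\end{proof}

\subsection*{Dimension of measures}
Write $\underline d_\mu(z):=\liminf_{r\to0}\log\mu(B_r(z))/\log r$. If $\underline d_\mu\ge s$ almost everywhere, then every set of full measure has Hausdorff dimension at least $s$. If $\underline d_\mu=s$ almost everywhere, then $\dim_H\mu=s$; see \cite[Chapter 10]{Fa}. As $I_k(x)$ lies between the open balls about $x$ of radii $b_k(x)$ and $|I_k(x)|$, Lemma \ref{lem:typ} shows that $\dim_H\nu=h/\chi$ for every Gibbs measure.

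\section{Dimensions of the graph}

All four theorems come from the next two lemmas, which are proved in Sections \ref{sec:osc} and \ref{sec:lift} respectively. Let $\osc_\ttheta(I)$ be the oscillation of $W_\ttheta$ on $I$. We say that $\ttheta$ is \emph{rough} if there are numbers $c_n=e^{o(n)}$ such that $\osc_\ttheta(I_w)\ge c_{|w|}\lambda_w$ for all words $w$.

\begin{lemma}\label{lem:osc}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item For all $\ttheta$ and $w$ we have $\osc_\ttheta(I_w)\lesssim\lambda_w$. On each gap of $I_w$, the Lipschitz constant of $W_\ttheta$ is $\lesssim\lambda_w/|I_w|$.
\item If $W$ is non-degenerate, then $\mathbf 0$ is rough.
\item If $g$ is not constant, then almost every $\ttheta$ is rough.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lift}
Under \eqref{R}, the following holds almost surely. For every Gibbs measure $\nu$, its image $\mu$ under $x\mapsto(x,W_\ttheta(x))$ satisfies
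\[
\underline d_\mu\ge s(\nu):=\min\Big\{1+\frac{h-\gamma}{\chi},\ \frac h\gamma\Big\}\qquad\mu\text{-almost everywhere.}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By \eqref{eq:nuq} with $q=1$,
\begin{equation}\label{eq:count}
\sum_{w\in\UU_r}\frac{\lambda_w}r\asymp r^{-s_1}\sum_{w\in\UU_r}\nu_1(I_w)=r^{-s_1}.
\end{equation}
For $w\in\UU_r$, Lemma \ref{lem:osc}(a) and \eqref{eq:sizes} let us cover $\graph_\ttheta(\overline{I_w})$ by $\lesssim\lambda_w/r$ squares of side $r$. Thus $\overline{\dim}_B\,\graph_\ttheta(\J)\le s_1$. Next take the shortest words with $\lambda_w<r$. Each has $\nu_{s_2}(I_w)\asymp r^{s_2}$, so there are $\asymp r^{-s_2}$ of them, and each $\graph_\ttheta(\overline{I_w})$ has diameter $\lesssim r$. Thus $\overline{\dim}_B\,\graph_\ttheta(\J)\le s_2$. The set $\T\setminus\J$ is open and is covered by the closures of countably many gaps, on each of which $W_\ttheta$ is Lipschitz. This gives the second claim.

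We prove the last claim for every rough $\ttheta$, which suffices by Lemma \ref{lem:osc}(b). If $|I_w|\ge r$, the graph over the gaps of $I_w$ is covered by $\lesssim\lambda_w/r\lesssim\nu_1(I_w)\,r^{-\max\{1,s_1\}}$ squares of side $r$. Such words have length $O(\log\frac1r)$. Summing over them and adding \eqref{eq:count}, we get $\overline{\dim}_B\,\graph_\ttheta(\T)\le\max\{1,s_1\}$.

Conversely, for $w\in\UU_r$ the connected set $\graph_\ttheta(I_w)$ meets at least $c_{|w|}\lambda_w/r=r^{o(1)}\lambda_w/r$ squares of the $r$-grid. Each square lies over boundedly many of these cylinders. By \eqref{eq:count}, the lower box dimension of $\graph_\ttheta(\T)$ is at least $s_1$. It is also at least $1$, since the graph projects onto $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
The upper bounds were just proved, since almost every $\ttheta$ is rough. If $s_1\ge1$, then $\nu_1$ has $h=(s_1-1)\chi+\gamma$, so $s(\nu_1)=s_1$. If $s_2<1$, then $\nu_{s_2}$ has $h=s_2\gamma$, so $s(\nu_{s_2})=s_2$. The lower bounds now follow from Lemma \ref{lem:lift}, \eqref{eq:cases} and $\dim_H\graph_\ttheta(\T)\ge1$.
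\end{proof}

\section{H\"older exponent spectra}\label{sec:holder}

We need no formula for $\hol_\ttheta$ valid at every point. The following one-sided statements are enough.

\begin{lemma}\label{lem:hol}
Let $\ttheta$ be rough, $x\in\J$ and $0<\beta<1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item If $\hol_\ttheta(x)<\beta$, then infinitely many words satisfy $d(x,I_w)\le|I_w|$ and $\lambda_w>|I_w|^\beta$.
\item If $\hol_\ttheta(x)>\beta$, then $\lambda_w\le|I_w|^\beta$ for all sufficiently long words with $x\in\overline{I_w}$.
\item If $x$ is typical for a Gibbs measure, then $\hol_\ttheta(x)=\gamma/\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there is $C_x$ such that $\lambda_w\le C_x|I_w|^\beta$ whenever $d(x,I_w)\le|I_w|$. Let $y\ne x$ and $r:=d(x,y)$. The $r$-pieces cut the shortest arc from $x$ to $y$ into boundedly many subarcs. Each subarc lies in a gap of some $I_w$ with $|I_w|\ge r$, or in a child of some $I_w$ with $r\le|I_w|\lesssim r$. In both cases $d(x,I_w)\le r\le|I_w|$. By Lemma \ref{lem:osc}(a), the oscillation on the subarc is
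\[
\lesssim\lambda_w\,r/|I_w|\le C_x|I_w|^{\beta-1}r\le C_xr^\beta .
\]
Hence $\hol_\ttheta(x)\ge\beta$, a contradiction.

(b) For some $\beta'>\beta$ and $C_x$ we have $c_{|w|}\lambda_w\le\osc_\ttheta(I_w)\le C_x|I_w|^{\beta'}$. Now $|I_w|^{\beta'-\beta}$ decays exponentially in $|w|$, whereas $c_n=e^{o(n)}$.

(c) Part (b) gives $\hol_\ttheta(x)\le\gamma/\chi$. For $y\ne x$ close to $x$, let $k$ be maximal with $y\in I_k(x)$. Then $k\to\infty$ as $y\to x$, and
\[
|W_\ttheta(x)-W_\ttheta(y)|\lesssim\lambda^k(x)=e^{-k\gamma+o(k)},\qquad d(x,y)\ge b_{k+1}(x)=e^{-k\chi+o(k)} .
\]
This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
By Lemma \ref{lem:osc} it suffices to treat a rough $\ttheta$.

Suppose $\A=\emptyset$, so that $A_q=A_0-q\alpha_c$, and write $\lambda_w=|I_w|^{\beta_w}$. For each $q$, \eqref{eq:nuq} and $\nu_q(I_w)\le1$ give $\liminf_{|w|\to\infty}\big(A_0+q(\beta_w-\alpha_c)\big)\ge0$. Letting $q\to\pm\infty$, we see that $\beta_w\to\alpha_c$ as $|w|\to\infty$. By Lemma \ref{lem:hol}(a) and (b), $\hol_\ttheta=\alpha_c$ on $\J$.

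Now let $\alpha\in\A$ and choose $q$ with $\alpha=\alpha(q)$. By \eqref{eq:nuq} and Lemma \ref{lem:hol}(c), the measure $\nu_q$ is carried by $E_{\ttheta,\alpha}$ and has dimension $h/\chi=\D(\alpha)$. It remains to bound $\dim_HE_{\ttheta,\alpha}$ from above. Take $\beta\in(\alpha,1)$ if $q\ge0$ and $\beta\in(0,\alpha)$ if $q<0$, and let $\mathcal W$ be the set of words with $\lambda_w^q\ge|I_w|^{q\beta}$. By Lemma \ref{lem:hol}(a) or (b) respectively, each $x\in E_{\ttheta,\alpha}$ satisfies $d(x,I_w)\le|I_w|$ for infinitely many $w\in\mathcal W$. For $\eps>0$,
\[
\sum_{w\in\mathcal W}|I_w|^{A_q+q\beta+\eps}\lesssim\sum_w\nu_q(I_w)\Lambda^{\eps|w|}=\sum_n\Lambda^{\eps n}<\infty .
\]
Hence $\dim_HE_{\ttheta,\alpha}\le A_q+q\beta+\eps$, which tends to $\D(\alpha)$ as $\beta\to\alpha$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a rough $\ttheta$ for which the conclusion of Lemma \ref{lem:lift} holds. Almost every $\ttheta$ has these properties, and they do not involve $\alpha$. Let $\alpha=\alpha(q)\in\A$. Since $\nu_q$ is carried by $E_{\ttheta,\alpha}$, Lemma \ref{lem:lift} and \eqref{eq:nuq} give
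\[
\dim_H\graph_\ttheta(E_{\ttheta,\alpha})\ge s(\nu_q)=\min\{\D(\alpha)+1-\alpha,\ \D(\alpha)/\alpha\}.
\]
For the converse, let $0<\beta<\alpha$. The set $E_{\ttheta,\alpha}$ is the union over $N\in\N$ of the sets
\[
F_N:=\{x\in E_{\ttheta,\alpha}:|W_\ttheta(x)-W_\ttheta(y)|\le N\,d(x,y)^\beta\text{ for all }y\}.
\]
Over a subset of $F_N$ of diameter $r$, the graph lies in a rectangle with sides $r$ and $Nr^\beta$. This rectangle can be covered by $O(Nr^{\beta-1})$ squares of side $r$, or by a single square of side $Nr^\beta$. As $\dim_HF_N\le\D(\alpha)$, we obtain $\dim_H\graph_\ttheta(F_N)\le\min\{\D(\alpha)+1-\beta,\D(\alpha)/\beta\}$. Take the union over $N$ and let $\beta\to\alpha$.
\end{proof}

\section{Dimension of the randomised lifted measure}\label{sec:lift}

We assume \eqref{R} and prove Lemma \ref{lem:lift}. The next lemma is the only place where the second derivative of $g$ is used.

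\begin{lemma}\label{lem:key}
There are $\eta>0$, $\delta\in(0,\frac14)$ and an arc $U\subset\T$ of length $2\delta$ with the following property. If $x,y\in I_w$, $|w|=j$ and $|\tau^jx-\tau^jy|\le\delta$, then for all $\rho>0$
\[
|\tau^jx-\tau^jy|\cdot\PP\big(\tau^jx+\vartheta_j\in U,\ |W_\ttheta(x)-W_\ttheta(y)|\le\rho\big)\le\frac{2\rho}{\eta\,\lambda^j(x)} .
\]
\end{lemma}

\begin{proof}
Let $K$ be as in \eqref{eq:dist}. The periodic function $g$ has a critical point. If $|g''|\le K|g'|$ held everywhere, Gronwall's inequality would therefore force $g'\equiv0$. So $|g''(t_0)|>K|g'(t_0)|$ for some $t_0$. Choose $\delta$ and $\eta$ such that
\[
|g''(t')|\ge K|g'(t'')|+\eta\qquad\text{for all }t',t''\in[t_0-2\delta,t_0+2\delta],
\]
and put $U:=(t_0-\delta,t_0+\delta)$.

Let $a:=\tau^jy-\tau^jx$ and $c:=\lambda^j(y)/\lambda^j(x)$, so that $|c-1|\le K|a|$. We may assume $a\neq0$. Condition on all phases except $\vartheta_j$. Then $t:=\tau^jx+\vartheta_j$ is uniform on $\T$, and
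\[
W_\ttheta(y)-W_\ttheta(x)=\lambda^j(x)F(t)+\text{const},\qquad F(t):=c\,g(t+a)-g(t).
\]
For $t\in U$, the mean value theorem gives $t'$ between $t$ and $t+a$ with
\[
|F'(t)|=|a\,g''(t')+(c-1)g'(t+a)|\ge\eta|a| .
\]
Thus $F$ is monotone on $U$, and the $t\in U$ with $|W_\ttheta(y)-W_\ttheta(x)|\le\rho$ form an interval of length at most $2\rho/(\eta|a|\lambda^j(x))$.
\end{proof}

Fix $p\in\N$ with $\Lambda^p\le\delta$. By Lemma \ref{lem:osc}(a), there is $C_0\ge1$ with $\osc_\ttheta(I_w)\le C_0\Lambda^{|w|}$ for all $\ttheta$ and $w$. Let $x_w$ be the midpoint of $I_w$.

Let $m$ be a Gibbs measure, $\eps\in(0,1)$, and $w$ a word of length $n$. An index $0\le j\le n-p$ is \emph{good} for $w$ if $\tau^jx_w+\vartheta_j\in U$. Put
\[
M_j(w):=\sum_v m(I_v)\,|\tau^jx_v-\tau^jx_w|,
\]
where $v$ runs over the words of length $n$ with $v|_{j+p}=w|_{j+p}$ and $|W_\ttheta(x_v)-W_\ttheta(x_w)|\le3C_0\Lambda^n$. We call $w$ \emph{$(m,\eps)$-regular} if
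\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item for each integer $i\in[\eps n,n-p]$ there is a good index in $[i-\eps n,i]$, and
\item $M_j(w)\le e^{\eps n}\,m(I_{w|_j})\,\Lambda^n/\lambda^j(x_w)$ for each good index $j$.
\end{enumerate}

\begin{lemma}\label{lem:reg}
The following holds almost surely. For every Gibbs measure $\nu$ and every rational $\eps\in(0,1)$ there is a Gibbs measure $m$ such that
\begin{equation}\label{eq:compare}
e^{-\delta\eps|w|}\lesssim\nu(I_w)/m(I_w)\lesssim e^{\delta\eps|w|}\qquad\text{for all }w,
\end{equation}
and such that, for $\nu$-almost every $x$, the word $[x]_n$ is $(m,\eps)$-regular for all large $n$.
\end{lemma}

\begin{proof}
First fix $m$, $\eps$ and a word $w$ of length $n\ge1$. The indices are good independently of each other, each with probability $2\delta$. So (i) fails with probability at most $n(1-2\delta)^{\eps n}\le ne^{-2\delta\eps n}$.

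If $v|_{j+p}=w|_{j+p}$, then $|\tau^jx_v-\tau^jx_w|\le\Lambda^p\le\delta$. Summing Lemma \ref{lem:key} over these $v$ gives
\[
\EE\big[\mathbf 1_{\{j\text{ good}\}}M_j(w)\big]\le6C_0\eta^{-1}\,m(I_{w|_j})\,\Lambda^n/\lambda^j(x_w).
\]
By Markov's inequality, (ii) fails with probability $\lesssim ne^{-\eps n}\le ne^{-2\delta\eps n}$. Since $\sum_{|w|=n}m(I_w)=1$, it follows that
\begin{equation}\label{eq:sum}
\EE\sum_{w\text{ not regular}}e^{\delta\eps|w|}m(I_w)\lesssim\sum_nne^{-\delta\eps n}<\infty .
\end{equation}

Let $\mathcal M$ be the countable family of Gibbs measures whose potentials depend on finitely many symbols and take rational values. Almost surely, the random sum in \eqref{eq:sum} is finite for all $m\in\mathcal M$ and all rational $\eps$. Given $\nu$ and $\eps$, take $m\in\mathcal M$ whose potential is uniformly within $\delta\eps/2$ of that of $\nu$. The two pressures then differ by at most $\delta\eps/2$, so the Gibbs property gives \eqref{eq:compare}. Consequently $\sum_{w\text{ not regular}}\nu(I_w)<\infty$, and the Borel--Cantelli lemma for $\nu$ applies.
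\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Fix $\ttheta$ as in Lemma \ref{lem:reg}, a Gibbs measure $\nu$, and a rational $\eps\in(0,1)$ with $3\eps\chi<-\log\Lambda$. Take $m$ from that lemma. Let $x$ be a typical point for $\nu$ such that $[x]_n$ is $(m,\eps)$-regular for all large $n$; this covers $\nu$-almost every $x$. Below, $n$ is large, and the constants in $O(\eps n)$ depend only on $h,\chi,\gamma$. The errors $o(k)$ of Lemma \ref{lem:typ} are at most $\eps n$ for all $k\le n$.

Put $w:=[x]_n$ and
\[
T:=-n\log\Lambda,\qquad k_1:=T/\chi,\qquad k_2:=T/\gamma,\qquad\text{so that}\quad 3\eps n<k_1<k_2\le n .
\]
The $\mu$-measure of the closed ball of radius $\Lambda^n=e^{-T}$ about $(x,W_\ttheta(x))$ is at most $\nu(Y)$, where
\[
Y:=\{y\in\J:d(x,y)\le e^{-T},\ |W_\ttheta(x)-W_\ttheta(y)|\le e^{-T}\}.
\]
For $k=\lceil k_1-\eps n\rceil$ we have $b_k(x)>e^{-T}$, and hence $Y\subset I_k(x)$. Therefore $Y$ is covered by $I_{\lfloor k_2\rfloor}(x)$ and the sets
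\[
Y_k:=Y\cap\big(I_k(x)\setminus I_{k+1}(x)\big),\qquad k_1-\eps n\le k<\lfloor k_2\rfloor .
\]

Fix such a $k$. By (i), there is an index $j\in[k-p-\eps n,\,k-p]$ that is good for $w$. Let $v$ be a word of length $n$ whose cylinder meets $Y_k$. Then $v|_k=w|_k$ and $|W_\ttheta(x_v)-W_\ttheta(x_w)|\le(2C_0+1)\Lambda^n$, so $v$ occurs in the sum $M_j(w)$. Moreover, $x_v\notin I_{k+1}(x)$, and $|x-x_w|\le|I_w|/2\le b_{k+1}(x_w)$. Thus $|x_v-x_w|\ge b_{k+1}(x_w)\ge b_{k+1}(x)/2$, and \eqref{eq:dist} gives
\[
|\tau^jx_v-\tau^jx_w|\gtrsim\frac{b_{k+1}(x)}{|I_j(x)|}=e^{O(\eps n)} .
\]
The cylinders of these words $v$ cover $Y_k$ up to a finite set. Using \eqref{eq:compare}, (ii) and Lemma \ref{lem:typ}, we obtain
\[
\nu(Y_k)\le\sum_v\nu(I_v)\le e^{O(\eps n)}M_j(w)\le e^{O(\eps n)}\,\frac{\nu(I_j(x))\,e^{-T}}{\lambda^j(x)}=e^{-(T+k(h-\gamma))+O(\eps n)} .
\]

The function $k\mapsto T+k(h-\gamma)$ is affine. It takes the value $T\big(1+\frac{h-\gamma}\chi\big)$ at $k_1$ and the value $Th/\gamma$ at $k_2$, so it is at least $Ts(\nu)$ in between. Also $\nu(I_{\lfloor k_2\rfloor}(x))=e^{-Th/\gamma+O(\eps n)}$. Altogether,
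\[
\nu(Y)\le(n+1)\,e^{-Ts(\nu)+O(\eps n)} .
\]
The radii $\Lambda^n$ suffice to compute $\underline d_\mu$, so $\underline d_\mu(x,W_\ttheta(x))\ge s(\nu)-O(\eps)$ for $\nu$-almost every $x$. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Proof of Lemma \ref{lem:osc}}\label{sec:osc}

Let $\sigma$ be the shift on $\T^{\N_0}$. Let $|w|=n$ and $x,y\in I_w$, and put $x':=\tau^nx$, $y':=\tau^ny$. We claim that, for a constant $L$ depending only on $\tau,\lambda,g$,
\begin{equation}\label{eq:increment}
\Big|\frac{W_\ttheta(x)-W_\ttheta(y)}{\lambda^n(x)}-\big(W_{\sigma^n\ttheta}(x')-W_{\sigma^n\ttheta}(y')\big)\Big|\le L\,|x'-y'| .
\end{equation}
To see this, write
\[
W_\ttheta=\sum_{j<n}\lambda^j\cdot g(\tau^j(\cdot)+\vartheta_j)+\lambda^n\cdot W_{\sigma^n\ttheta}\circ\tau^n .
\]
By \eqref{eq:dist}, and \eqref{eq:sizes} applied to the word $w_{j+1}\cdots w_n$, the values of the $j$-th summand at $x$ and $y$ differ by
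\[
\lesssim\lambda^j(x)\,|\tau^jx-\tau^jy|\lesssim\Delta^{j-n}\lambda^n(x)\,|x'-y'| .
\]
These bounds form a geometric series. In the last term, replacing $\lambda^n(y)$ by $\lambda^n(x)$ costs $\lesssim\lambda^n(x)|x'-y'|$, again by \eqref{eq:dist}. This proves \eqref{eq:increment}.

\smallskip
(a) The bound on $\osc_\ttheta(I_w)$ follows from \eqref{eq:increment}, because the functions $W_{\sigma^n\ttheta}$ are uniformly bounded. A gap of $I_w$ is mapped by $\tau^n$ onto an interval where $\tau=0$. On that interval $W_{\sigma^n\ttheta}=g(\cdot+\vartheta_n)+W_{\sigma^{n+1}\ttheta}(0)\,\lambda$ is Lipschitz, uniformly in $\ttheta$ and $n$. Now use \eqref{eq:increment} and $|x'-y'|\asymp|x-y|/|I_w|$.

\smallskip
(b) Define
\[
\omega(\ttheta):=\sup_{x',y'\in(0,1)}\big(|W_\ttheta(x')-W_\ttheta(y')|-L|x'-y'|\big)\ge0 .
\]
Since $\tau^nI_w=(0,1)$, inequality \eqref{eq:increment} gives
\begin{equation}\label{eq:lower}
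\osc_\ttheta(I_w)\gtrsim\omega(\sigma^{|w|}\ttheta)\,\lambda_w .
\end{equation}
If $W$ is not Lipschitz, then $\omega(\mathbf 0)>0$. As $\sigma\mathbf 0=\mathbf 0$, the sequence $\mathbf 0$ is rough.

\smallskip
(c) We first show that $\omega\not\equiv0$. Otherwise every $W_\ttheta$ is $L$-Lipschitz on $(0,1)$. Choose $t$ such that $f:=g(\cdot+t)-g$ does not vanish identically. Having mean zero, $f$ takes both signs. If $\vartheta_n=t$ and all other phases are zero, then $W_\ttheta-W=\lambda^n\cdot f\circ\tau^n$. On a cylinder with $|w|=n$, the oscillation of this function is $\gtrsim\lambda_w\ge\Delta^n|I_w|$, but also at most $2L|I_w|$. This is impossible for large $n$.

The function $\omega$ is continuous on $\T^{\N_0}$, so $\PP(\omega>c)>0$ for some $c>0$. By Birkhoff's theorem for $\sigma$, almost surely the first $n'\ge n$ with $\omega(\sigma^{n'}\ttheta)>c$ satisfies $n'=n+o(n)$. Given $w$ of length $n$, apply \eqref{eq:lower} to any extension of $w$ of length $n'$. We obtain $\osc_\ttheta(I_w)\gtrsim(\min\lambda)^{n'-n}\lambda_w=e^{o(n)}\lambda_w$, so $\ttheta$ is rough. \qed

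\end{document}
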